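# Stable bouncing cosmologies in massive gravity on de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive gravity with a de Sitter reference metric admits closed bouncing universes filled with ordinary matter, as Langlois and Naruko showed at the background level for $\alpha_3=\alpha_4=0$. We determine which bounces are stable, for arbitrary values of the parameters. The linear perturbations are reduced to an exact system that is regular at the bounce. This yields a necessary and sufficient condition for a bounce to be complete and free of ghost and gradient instabilities at all times. For an open set of theories, the condition is met however much matter the universe contains. When it holds and $0\le w\le 1/3$, we prove that all linear metric perturbations decay towards both the past and the future, while the matter perturbations stay bounded. These bounces also survive small nonlinear Bianchi IX deformations.

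## I. Introduction

The massive gravity of de Rham, Gabadadze and Tolley (dRGT) [1] remains free of the Boulware-Deser ghost when its reference metric is curved [2]. A de Sitter reference metric allows FLRW solutions with any spatial curvature [3,4]. In the closed case, Langlois and Naruko [5] found that matter obeying the strong energy condition can bounce. Their analysis covers homogeneous and isotropic solutions with $\alpha_3=\alpha_4=0$, and leaves open whether any of these bounces is stable.

Stability is the main difficulty for bouncing models. In Horndeski theories, flat nonsingular cosmologies generically develop a ghost or a gradient instability at some time [6]. Known ways out use more general scalar-tensor operators [7], vector fields [8], or spatial curvature with a scalar field that violates the strong energy condition [9]. Bounces have also been constructed in other versions of massive gravity and in bigravity [10]. As far as we know, no bounce of dRGT gravity has been shown to be stable throughout its history.

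Several local conditions are known. Fasiello and Tolley [3] extended the Higuchi bound [11] to flat FLRW backgrounds, and the flat solutions that obey it for $\alpha_3=\alpha_4=0$ were listed in [4]. In bigravity, short-wavelength no-ghost conditions and propagation speeds were obtained in [12,13]. We recover their counterparts for a fixed reference metric and claim no novelty for them. The closest analysis, that of De Felice et al. [12], includes spatial curvature. However, its scalar variables are singular at $H=0$, and short-wavelength conditions do not control the evolution over an infinite time.

In this work, we call a bounce *healthy* if it exists for all times and if the short-wavelength kinetic terms and squared speeds of the five graviton polarizations are positive, uniformly in time. We obtain four results.

1. We characterize the healthy bounces for all $m_g^2$, $\alpha_3$ and $\alpha_4$. They exist if and only if an explicit polynomial, at most cubic, has a positive zero with negative slope.
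2. For an open set of theories, there is a healthy bounce for every amount of dust or radiation, with positive kinetic terms at every wavelength. In general relativity with a cosmological constant, by contrast, a closed universe can bounce only if it contains less matter than the Einstein static universe.
3. For $0\le w\le1/3$, every healthy bounce is linearly stable over its whole history, in all scalar, vector and tensor harmonics.
4. Every healthy bounce has an open neighbourhood of complete bouncing solutions in the diagonal Bianchi IX class.

Section II introduces the model and integrates the background equations. Section III derives the perturbation equations. The four results are proved in Section IV, and their scope is discussed in Section V.

## II. Setup and main equations

The action is

$$
S=\int d^4x\sqrt{-g}\left[\frac R2+m_g^2\big(e_2(\mathcal K)+\alpha_3e_3(\mathcal K)+\alpha_4e_4(\mathcal K)\big)\right]+S_m ,\qquad \mathcal K=1-X,\quad X=\sqrt{g^{-1}f},
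\tag{2.1}
$$

where the $e_n$ are the elementary symmetric polynomials and the Planck mass has been absorbed into $S_m$. The tensor $f_{\mu\nu}$ is the pullback, by Stückelberg fields $\phi^A$, of a de Sitter metric with Hubble rate $H_c$. We set $H_c=1$ and write $\lambda=m_g^2\neq0$. The reference metric is then $-dT^2+b^2\Omega_{ij}dX^idX^j$, where $b=\cosh T$ and $\Omega_{ij}$ is the metric of the unit 3-sphere. Matter is a perfect fluid with $\rho_m>0$ and $P_m=w\rho_m$, for a constant $0\le w\le1$.

The potential can be rewritten as $-\sum_{n=0}^4\beta_ne_n(X)$. Its stress tensor $T^\mu{}_\nu$ is a polynomial in $X$. Along each eigendirection of $X$, it equals minus the function

$$
U(x_1,x_2,x_3)=\beta_0+\beta_1(x_1+x_2+x_3)+\beta_2(x_1x_2+x_2x_3+x_3x_1)+\beta_3x_1x_2x_3
\tag{2.2}
$$

of the three *other* eigenvalues.

For the background we take $ds^2=-dt^2+a^2\Omega_{ij}dx^idx^j$, $\phi^0=f(t)$ and $\phi^i=x^i$. We require $\dot f>0$, since $\dot f=0$ is a determinant singularity [5]. Let

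$$
C=\frac{b(f)}a,\qquad c=\frac{\dot f}{C},\qquad \epsilon=c-1,\qquad h=\rho_m+P_m .
$$

The effective gravitational fluid has energy density

$$
\rho_g(C)=U(C,C,C)=-\lambda(1-C)\left[3(2-C)+\alpha_3(1-C)(4-C)+\alpha_4(1-C)^2\right].
\tag{2.3}
$$

We also define

$$
J=\frac{\rho_g'(C)}3,\qquad \mu=CJ,\qquad \mu_T=\mu+\frac\epsilon2C^2J',\qquad W=\mu-2C^2 .
\tag{2.4}
$$

Equation (2.2) gives $\rho_g+P_g=-\epsilon\mu$, and the conservation of this fluid reads $J(b'-\dot a)=0$. As in [5], we work on the branch $\dot a=b'=\sinh f$. On this branch,

$$
C^2=H^2+\frac1{a^2},\qquad \dot C=\epsilon HC,\qquad \dot H=\frac1{a^2}+\epsilon C^2,\qquad \dot\mu=H\left[(c-3)\mu+2\mu_T\right].
\tag{2.5}
$$

The two Friedmann equations become

$$
\rho_m=F(C)\equiv3C^2-\rho_g(C),\qquad h=\epsilon W,\qquad\text{with}\quad W=-\tfrac13CF'(C).
\tag{2.6}
$$

Thus $\epsilon$, $\mu$, $\mu_T$ and $W$ are functions of $C$ alone. Since $h>0$, the sign of $W$ is constant along a regular solution.

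Suppose that $W>0$, which is the generalized Higuchi bound. Then $c>1$ and $\mu>0$. Let $I=(C_-,C_+)$ be the largest interval of positive numbers that contains the initial value of $C$ and on which $F>0$ and $F'<0$. It is bounded, because a polynomial cannot stay positive and decreasing. Writing $\rho_m=\mathcal M a^{-3(1+w)}$, where the constant $\mathcal M$ measures the amount of matter, we obtain the general solution in implicit form:

$$
F(C)\,C^{-3(1+w)}=\mathcal M\,(\cosh f)^{-3(1+w)},\qquad a=\frac{\cosh f}{C},\qquad t=\int\frac{df}{cC}.
\tag{2.7}
$$

A bounce occurs at $f=0$. We place it at $t=0$ and label it by $C_0=C(0)\in I$. The left-hand side of the first equation decreases on $I$, so $C$ increases with $|f|$. There are two possibilities.

- If $F(C_+)>0$, then $F'(C_+)=0$. The value $C_+$ is reached at finite $f$ and finite $t$, and $\dot H$ diverges there.
- If $F(C_+)=0$, then $f$ covers the real line, with $C\to C_\infty\equiv C_+$ and $c\to1$ at both ends. Hence $t$ covers the real line too.

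In the second case, the curvature is bounded and the universe tends to de Sitter space, with $|H|\to C_\infty$. It is causally geodesically complete: $a$ is bounded below, so the derivative of $t$ with respect to the affine parameter is bounded along each geodesic.

## III. Analysis of the linear perturbations

We expand in harmonics on the 3-sphere, whose covariant derivative is $\nabla_i$, and use the notation

$$
k^2=\ell(\ell+2),\qquad \bar\kappa=\frac{k^2}{a^2},\qquad \kappa=\frac{k^2-3}{a^2},\qquad D=2\kappa+3\mu,\qquad \gamma=\frac{\mu_T}{\mu}.
$$

In this section $\ell\ge2$. We assume $\mu\ne0$ and $D\neq0$, which is automatic when $W>0$.

### A. Scalar modes

In the longitudinal gauge,

$$
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)\Omega_{ij}dx^idx^j,\qquad \phi^0=f+C\tau,\qquad \phi^i=x^i+\nabla^iL .
$$

For each fluid we write $\delta T^0{}_i=\nabla_iq$, and the traceless part of $\delta T^i{}_j$ is that of $\nabla^i\nabla_j\Pi$. The standard linearized Einstein equations [14] are

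$$
\dot\Psi+H\Phi=-\tfrac12q_{\rm tot},\qquad 2\kappa\Psi=-(\delta\rho-3Hq)_{\rm tot},\qquad \Psi-\Phi=a^2\Pi_{\rm tot}.
\tag{3.1}
$$

Each fluid separately obeys

$$
\begin{aligned}
\dot{\delta\rho}+3H(\delta\rho+\delta P)&=3(\rho+P)\dot\Psi+\bar\kappa q,\\
\dot q+3Hq+\delta P+(\rho+P)\Phi&=\tfrac23(k^2-3)\Pi .
\end{aligned}
\tag{3.2}
$$

The trace of the spatial Einstein equations then follows from the Bianchi identity.

Linearizing $X^2=g^{-1}f$ gives

$$
\delta X^0{}_0=C(\dot\tau+\epsilon H\tau-c\Phi),\qquad \delta X^i{}_j=C\left[(\Psi+H\tau)\delta^i_j+\nabla^i\nabla_jL\right],\qquad \delta X^0{}_i=C\nabla_iy,
$$

where $y=(c\tau-a^2\dot L)/(1+c)$. Let $u=3(\Psi+H\tau)-k^2L$. The diagonal blocks of the gravitational stress tensor follow from (2.2). Since this tensor commutes with $X$, one also has $\delta T^0{}_i=J\,\delta X^0{}_i$. Therefore

$$
\delta\rho_g=\mu u,\qquad q_g=\mu y,\qquad \Pi_g=\mu_TL,\qquad \delta P_g=-\mu(\dot\tau+\epsilon H\tau-c\Phi)-\tfrac23\mu_Tu .
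\tag{3.3}
$$

For matter we write $q_m=hv$ and $\delta\rho_m=h(\delta+3Hv)$. For the gravitational sector we introduce

$$
\Lambda=a^2L,\qquad z=y-\tau,\qquad \pi=z-H\Lambda,\qquad \chi=\Psi-Hz-L,\qquad d=u-3Hy .
$$

These definitions and the last equation of (3.1) give

$$
d=3\chi-\kappa\Lambda,\qquad \Psi=\chi+H\pi+C^2\Lambda,\qquad \Phi=\Psi-\mu_T\Lambda,\qquad a^2\dot L=-cz-y .
\tag{3.4}
$$

We now insert (3.3) into (3.2) and use (2.5). The term $\dot\tau$ cancels from the energy equation, and we are left with

$$
3(\dot\Psi+H\Phi)+\frac{3\tau}{a^2}+Hu+\bar\kappa z=0,\qquad \dot z+\epsilon Hz+Hy+\Phi=2\gamma\chi .
\tag{3.5}
$$

Two algebraic constraints follow. One is the second equation of (3.1), namely $2\kappa\Psi=-\mu d-h\delta$. The other is obtained by combining the first equations of (3.1) and (3.5). Their solution is

$$
\chi=\frac{\kappa(W\Lambda-2H\pi)-h\delta}{D},\qquad Y\equiv y+\epsilon v=\frac{2}{3W}(\kappa\pi+3H\chi).
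\tag{3.6}
$$

The last equations of (3.4) and (3.5), together with (3.2) for matter, then form a closed system:

$$
\boxed{\begin{aligned}
\dot\Lambda&=(2-c)H\Lambda-c\pi-Y+\epsilon v,\\
\dot\pi&=(2\gamma-1)\chi+\left[\mu_T-(1+c)C^2\right]\Lambda,\\
\dot v&=-w\delta-\chi-H\pi+(\mu_T-C^2)\Lambda,\\
\dot\delta&=3wH\delta+\kappa v-\tfrac32\mu Y .
\end{aligned}}
\tag{3.7}
$$

We have never divided by $H$ or by $\kappa$. When $W>0$, the system is regular through the bounce for every $\ell$.

Conversely, every solution of (3.7) solves the full linearized equations. Reconstruct the other variables from (3.4) and (3.6), and set $\mathcal D=\dot\Psi+H\Phi+q_{\rm tot}/2$. The momentum equations hold by construction. In the energy equations, the left side minus the right side is $3c\mu\mathcal D$ for the gravitational fluid and $-3h\mathcal D$ for matter. The time derivative of the second equation of (3.1) then gives

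$$
\left[3c\mu-3h+3(h-\epsilon\mu)+2\kappa\right]\mathcal D=D\,\mathcal D=0 ,
$$

so that $\mathcal D=0$.

### B. Kinetic terms

To detect ghosts we need the symplectic form of the action. We compute it in the unitary gauge $\delta\phi^A=0$, where the potential contains no derivatives. This gauge is reached by a time shift $\eta=\tau/c$ and a spatial shift $\nabla^iL$. The metric perturbation becomes

$$
\delta g_{00}=-2A,\qquad \delta g_{0i}=\nabla_iB,\qquad \delta g_{ij}=-2a^2(\psi\,\Omega_{ij}+\nabla_i\nabla_jL),
$$

with $A=\Phi-\dot\eta$, $B=\eta-a^2\dot L$ and $\psi=\Psi+H\eta$. The velocity potential becomes $v+\eta$, while $\delta$ is unchanged. Equations (3.4) and (3.5) give

$$
A=2\gamma\chi-cHr-\dot r,\qquad B=(1+c)r,\qquad \psi=\chi+L+Hr,\qquad r\equiv\eta+z=\frac{Y+\epsilon(z-v)}{c}.
\tag{3.8}
$$

The gravitational momentum is $\frac12\sqrt{{}^3g}\,(K^{ij}-Kg^{ij})$, where $K_{ij}$ is the extrinsic curvature. The traceless part of $\delta K^i{}_j$ is that of $-\nabla^i\nabla_j\eta/a^2$. The trace and the volume perturbation are

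$$
\delta K=\tfrac32(\mu y+hv)+(\kappa-3\epsilon C^2)\eta,\qquad \nu\equiv\delta\ln\sqrt{{}^3g}=k^2L-3\psi=-d-3Hr .
$$

For the fluid, the momentum conjugate to the velocity potential is the densitized particle number. Writing the symplectic form as momentum $\wedge$ coordinate, we find for each normalized harmonic

$$
\frac{\omega}{a^3}=-\tfrac23\,\delta K\wedge\nu+\tfrac23\kappa k^2\,\eta\wedge L+h(v+\eta)\wedge(\delta+\nu).
$$

We simplify this using $h(v+\eta)-\frac23\delta K=-\mu r-\frac23\kappa\eta$ and $2\kappa\Psi=-\mu d-h\delta$, and then (3.6):

$$
\frac\omega{a^3}=h\,v\wedge\delta+\mu\,z\wedge d=P_\Lambda\wedge\Lambda+P_\delta\wedge\delta,\qquad P_\Lambda=-\frac{2\mu\kappa\bar\kappa}{D}\pi,\quad P_\delta=h\left(v-\frac{3\mu z}{D}\right).
\tag{3.9}
$$

Hence $\Lambda$ and $\delta$ are canonical coordinates. The part of the Hamiltonian quadratic in their momenta is $\frac12a^3(P_\Lambda\dot\Lambda+P_\delta\dot\delta)$, evaluated at $\Lambda=\delta=0$. Using (3.7) and $D-6H^2=2\bar\kappa+3W$, we obtain

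$$
\frac{\mathcal H_{\rm kin}}{a^3}=\frac{h\kappa}{2}\left[v-\frac{\mu(2\bar\kappa+3W)}{WD}\pi\right]^2+\frac{\mu\kappa\bar\kappa}{D^2}\left[6cH^2+\frac{2\bar\kappa+3W}{3W}\left(2\kappa+3W-6\epsilon C^2\right)\right]\pi^2 .
\tag{3.10}
$$

At large $\ell$ the second term is asymptotic to $P_\Lambda^2/(3\mu W)$. The scalar no-ghost condition is therefore $\mu W>0$, in agreement with the flat result of [3].

Expression (3.10) is exact. It is positive definite *for every* $\ell\ge2$ provided that

$$
W>0\qquad\text{and}\qquad \frac{2\epsilon C^2}{W}=\frac{18(1+w)F}{F'^2}\le1 .
\tag{3.11}
$$

The sign of a long-wavelength kinetic term depends on the choice of canonical coordinates [15], so we do not include (3.11) in the definition of a healthy bounce.

### C. Vector and tensor modes

A transverse vector harmonic satisfies $(\nabla^2+2)S_i=-(k^2-3)S_i$. In the unitary gauge we set $\delta g_{0i}=B_VS_i$ and $\delta g_{ij}=2a^2e_V\nabla_{(i}S_{j)}$. The shear is $\sigma=\dot e_V-B_V/a^2$. The computation that led to (3.3) now gives $q_g=\mu B_V/(1+c)$ and an anisotropic stress $-\mu_Te_V$.

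Matter conservation gives $q_m\propto a^{-3}$. The momentum constraint, $(k^2-3)\sigma=2(q_g+q_m)$, determines $B_V$. What remains is

$$
\dot e_V=\left[1+\frac{(1+c)\kappa}{2\mu}\right]\sigma-\frac{1+c}{\mu a^2}\,q_m,\qquad \dot\sigma=-3H\sigma-\mu_Te_V .
\tag{3.12}
$$

The momentum conjugate to $e_V$ is $\frac12a^3(k^2-3)\sigma$, so the square bracket gives the sign of the kinetic term. It is positive at large $\ell$ if and only if $\mu>0$, and it is then positive for all $\ell$. The squared speed is $c_V^2=(1+c)\gamma/2$, as in [12].

Tensor modes have the kinetic term of general relativity and obey

$$
\ddot e_T+3H\dot e_T+(\bar\kappa+\mu_T)e_T=0 .
\tag{3.13}
$$

### D. Short wavelengths

Let $p=\sqrt\kappa$. For $w>0$, we rescale the scalar variables as

$$
\xi=\big(\kappa\pi,\ p\Lambda,\ p(v-\mu\pi/W),\ \delta\big).
$$

Equation (3.6) gives $\chi=W\Lambda/2+O(|\xi|/p^2)$. Up to terms $O(|\xi|)$, the system (3.7) becomes

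$$
\dot\xi_1=\tfrac32Wc_S^2\,p\,\xi_2,\qquad \dot\xi_2=-\frac{2p}{3W}\xi_1,\qquad \dot\xi_3=-wp\,\xi_4,\qquad \dot\xi_4=p\,\xi_3,
\tag{3.14}
$$

where the helicity-0 speed is given by

$$
\tfrac32Wc_S^2=\gamma(W+\mu)-\tfrac12W-(1+c)C^2 .
\tag{3.15}
$$

Using (2.4) and (2.6), this can be written as

$$
c_S^2=1-\frac{6(1+w)F}{F'^2}\left[1-\frac{J'}{J}(J-C)\right].
\tag{3.16}
$$

For dust, with $c_S^2\neq0$, we take instead $\xi_4=\delta/p$ and $\xi_2=p\Lambda-(2\gamma-1)\epsilon\,\xi_4/(3c_S^2)$. Now $\chi=W\Lambda/2-h\delta/(2\kappa)+O(|\xi|/p^2)$. The first two equations of (3.14) are unchanged, and $\dot\xi_3$ and $\dot\xi_4$ are $O(|\xi|)$.

If $c_S^2<0$ on a compact time interval, the linear problem is ill posed. The leading matrix is then smoothly diagonalizable, with eigenvalues $\pm p|c_S|$ and $\pm ip\sqrt w$. Let $\xi_+$ be the growing component and $\xi'$ the others. For large $p$, the quantity $Q=|\xi_+|^2-|\xi'|^2$ satisfies $\dot Q\ge(2p|c_S|-O(1))Q$ whenever $Q\ge0$. Some solutions therefore grow at a rate proportional to $\ell$.

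## IV. Global analysis

### A. Classification of the healthy bounces

By Section III, a bounce is healthy when it exists for all $t$ and the four quantities $\mu$, $\mu W$, $c_V^2$ and $c_S^2$ have a positive lower bound.

A healthy bounce has $W>0$, so Section II shows that $C$ tends to a zero $C_\infty$ of $F$. This zero is simple because $\mu W$ stays away from zero. Conversely, suppose that $F(C_\infty)=0$, and that $W>0$ and $c_S^2>0$ on $[C_0,C_\infty]$. Then $\mu>W>0$. Equation (3.15) forces $\gamma>0$, hence $c_V^2>0$. The lower bounds follow by compactness. We have proved the following criterion.

> *For any $\lambda\ne0$, $\alpha_3$, $\alpha_4$ and $0\le w\le1$, the bounce labelled by $C_0$ is healthy if and only if $F$ has a zero $C_\infty>C_0$ such that*
> $$F'(C)<0\quad\text{and}\quad c_S^2(C)>0\qquad\text{for } C_0\le C\le C_\infty . \tag{4.1}$$

By (3.16), $c_S^2(C_\infty)=1$. *Healthy bounces therefore exist if and only if $F$ has a positive zero with $F'<0$.* They then fill an open interval of values of $C_0$ just below that zero. We now solve the criterion explicitly in two families of theories.

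#### 1. Case $\alpha_3=\alpha_4=0$

This is the model of [5]. Here $F=3[(1+\lambda)C^2-3\lambda C+2\lambda]$ and $J=\lambda(3-2C)$. The zeros of $F$ are

$$
C_\infty^\pm=C_H\pm\sqrt{C_H(C_H-4/3)},\qquad C_H=\frac{3\lambda}{2(1+\lambda)} ,
$$

and (3.16) factorizes:

$$
c_S^2=1-(1+w)\left[1-\frac{C_H(C_H-4/3)}{(C-C_H)^2}\right]\left[1-\frac{3-2C_H}{2(3-2C)}\right].
\tag{4.2}
$$

**For $\lambda>8$,** the candidates are $0<C_0<C_\infty^-$. Since $C_\infty^-<C_H<3/2$, both brackets in (4.2) are positive and decreasing on this interval. Thus $c_S^2$ increases with $C$, from

$$
c_S^2(0)=1-\frac{4(1+w)(2\lambda+1)}{9\lambda}
$$

to $1$. It follows that *all these bounces are healthy if and only if*

$$
w\le\frac{\lambda-4}{8\lambda+4}.
\tag{4.3}
$$

This range always includes dust. For larger $w$, the healthy bounces are those with $C_0>C_*$, where $C_*$ is the unique zero of (4.2) in the interval. Those with $C_0<C_*$ have a gradient instability. In all cases $18(1+w)F/F'^2<3/(1+\lambda)$, so (3.11) holds.

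The helicity-0 mode is subluminal. If $C_0\ge3/4$, then $CJ'/J\le-1$ throughout the evolution, and the vector modes are subluminal too:

$$
c_V^2=\left(1+\frac\epsilon2\right)\left(1+\frac{\epsilon\,CJ'}{2J}\right)\le1-\frac{\epsilon^2}4 .
$$

As an example, take $\lambda=9$ and radiation, so that $C_\infty^-=6/5$. The solution with $C_0=1$ is healthy, with $c_S^2=11/147$ and $c_V^2=27/49$ at the bounce. The solution with $C_0=3/4$ lies in the same region of the phase portrait of [5], but has $c_S^2=-1/8$ at the bounce.

**For $\lambda<-1$,** the candidates are $C_H<C_0<C_\infty^+$, with $C_H>3/2$. The first bracket in (4.2) is negative and the second is positive. All these bounces are healthy, for every $w$, but their helicity-0 mode is superluminal.

**For $-1\le\lambda\le8$,** no bounce is healthy. If $\lambda<0$, the only positive zero of $F$ has $F'>0$. If $0<\lambda<8$ there is no real zero, and if $\lambda=8$ the zero is double.

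The other de Sitter to de Sitter bounces of [5] have $W<0$ and carry a ghost. The only exception is the region $C<4/3$ at $\lambda=8$, where the helicity-0 kinetic term vanishes asymptotically.

#### 2. Case $\alpha_3=-1$, $\alpha_4=1$ and its neighbourhood

Here $J=\lambda$ and $F=3(C^2-\lambda C+\lambda)$. For $\lambda>4$, let $C_\infty$ be the smaller zero of $F$. On $[0,C_\infty]$ we have $F'<0$ and

$$
c_S^2=1-\frac{1+w}2\left[1-\frac{\lambda(\lambda-4)}{(\lambda-2C)^2}\right]\ge1-\frac{2(1+w)}\lambda>0 .
\tag{4.4}
$$

Moreover $18(1+w)F/F'^2\le12/\lambda$, so the second inequality of (3.11) is strict for $\lambda>12$.

These functions are continuous in the parameters, in $w\in[0,1]$ and in $C$, including at $C=0$. The simple zero $C_\infty$ also varies continuously. The strict inequalities therefore persist on an open set of parameters $(\lambda,\alpha_3,\alpha_4)$.

On this set $I=(0,C_\infty)$, and the function $F(C)C^{-3(1+w)}$ in (2.7) maps $I$ bijectively onto $(0,\infty)$. We conclude:

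> *For an open set of theories and every $0\le w\le1$, each closed solution that has $C<C_\infty$ at one time is a healthy bounce, with positive kinetic terms for all $\ell\ge2$. There is exactly one such bounce for each $\mathcal M>0$.*

For dust, the same conclusion holds in the model of [5] whenever $\lambda>8$.

### B. Linear stability at all times

Positive kinetic terms and speeds do not exclude a growth of the long wavelengths over an infinite time. We now rule this out. For each harmonic, let $Z$ denote the free data:

- $(\Lambda,\pi,v,\delta)$ for scalars;
- $a^2(e_V,\sigma,q_m)$ for vectors;
- $a^2(e_T,\dot e_T)$ for tensors;
- $\delta\mathcal M/\mathcal M$ for $\ell=0$.

> *Consider a healthy bounce with $0\le w\le1/3$, and fix any time $t_0$. There are constants $M$ and $N$, independent of the harmonic, such that for all $t\in\mathbb R$*
> $$a\,|\delta g|+\left|\frac{\delta\rho_m}{\rho_m}\right|+|v_{\rm pec}|\le M(1+\ell)^N|Z(t_0)| . \tag{4.5}$$

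The amplitudes on the left are taken in the unitary gauge and in an orthonormal frame of the background, and $v_{\rm pec}$ is the peculiar velocity of the fluid. The harmonic coefficients of smooth data decrease faster than any power of $\ell$. For such data, the metric perturbation is therefore $O(1/a)$, uniformly on the sphere, as $t\to\pm\infty$.

By time reversal it suffices to treat $t\ge0$. The background coefficients are smooth functions of $C\in[C_0,C_\infty]$ and of $H$, so they and their time derivatives are bounded. Equations (2.5) and (2.6) give

$$
\epsilon=O(a^{-3}),\qquad \dot\epsilon=O(\epsilon),\qquad C_\infty-C=O(a^{-3}),\qquad H-C_\infty=O(a^{-2}).
\tag{4.6}
$$

In particular, $a\,e^{-C_\infty t}$ lies between two positive constants. Below, $M$ and $N$ may increase from line to line.

#### 1. Modes with $\kappa\ge1$

The remainders in (3.14) are uniform in $t$ and $\ell$ in this regime. Consider the energy

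$$
\mathcal E=\frac{2}{3W}\xi_1^2+\frac32Wc_S^2\,\xi_2^2+\xi_3^2+w\,\xi_4^2 ,
$$

with the last coefficient replaced by $1$ for dust. By (4.1), it is uniformly equivalent to $|\xi|^2$. The terms of order $p$ cancel in its derivative, so $|\dot{\mathcal E}|\le M\mathcal E$. By (3.12) and (3.13), the same inequality holds for

$$
\mathcal E_V=\mu_Te_V^2+\frac{1+c}{2\mu}\kappa\sigma^2+q_m^2,\qquad \mathcal E_T=\kappa e_T^2+\dot e_T^2 .
$$

These estimates cover the interval between $t_0$ and $0$ for all but finitely many $\ell$. The other modes obey regular linear equations on that interval. We may thus assume $t_0=0$.

Let $t_\ell\ge0$ be the first time at which $\kappa\le1$. Since $t_\ell\le M\ln(1+\ell)$, the energy inequalities give

$$
|Z(t)|\le M(1+\ell)^N|Z(0)|\qquad(0\le t\le t_\ell).
$$

#### 2. Modes with $\kappa\le1$

For $t\ge t_\ell$, the equations take the form $\dot Z=(\mathbf E+\mathbf R)Z$. The matrix $\mathbf E$ is constant and independent of $\ell$. By (3.6) and (4.6), $\mathbf R=O(\kappa+a^{-2})$, so $\int_{t_\ell}^\infty\|\mathbf R\|\,dt$ is bounded uniformly in $\ell$.

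For scalars, $\mathbf E$ is block triangular, and its gravitational block is $\dot\Lambda=C_\infty\Lambda-\pi$, $\dot\pi=W(C_\infty)\Lambda$. In units of $C_\infty$, the eigenvalues of $\mathbf E$ are $0$, $3w$ and

$$
n_\pm=\frac12\pm\sqrt{\frac14-\frac{W(C_\infty)}{C_\infty^2}} .
$$

For vectors they are $n_\pm$ and $-1$, and for tensors they are $n_\pm$.

Since $W(C_\infty)>0$, we have $\mathrm{Re}\,n_\pm<1$. The eigenvalue $3w$ is at most $1$, and it is simple when it equals $1$. Hence $\|e^{t\mathbf E}\|\le Me^{C_\infty t}$. Duhamel's formula and Gronwall's inequality, combined with the previous step, give

$$
|Z(t)|\le M(1+\ell)^N\,a(t)\,|Z(0)|\qquad(t\ge0).
\tag{4.7}
$$

#### 3. Metric and matter perturbations

By (3.6) and (3.8), $\chi$ and $r$ are linear forms in $Z$. Their coefficients, and the time derivatives of these coefficients, are $O(\kappa+\epsilon)$. We also have $\dot Z=O((1+\kappa)|Z|)$ and $L=\Lambda/a^2$. Equation (3.8) then shows that $A$, $B$, $\psi$ and $L$ are all $O((1+\ell)^4a^{-2}|Z|)$. The same bound holds for $e_V$, $B_V$ and $e_T$. Together with (4.7), this proves the metric part of (4.5).

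The scalar peculiar velocity $k(v+\eta)/a$, where $\eta=r-z$, is bounded by (4.7). The vector one, $q_m/(ha)$, is proportional to $a^{3w-1}$.

Finally, the matter energy equation gives, for the unitary-gauge density perturbation,

$$
\frac{d}{dt}\left(\frac{\delta\rho_m}{h}-3\psi\right)=\frac{k^2v}{a^2}.
$$

By (4.7) the right-hand side decays like $1/a$, so it is integrable. This proves (4.5) for $\ell\ge2$.

#### 4. The modes $\ell=0$ and $\ell=1$

For scalars with $\ell=1$, the last equation of (3.1) is absent. There is instead a residual gauge freedom, generated by the vector $(a^2\dot S,\nabla^iS)$, which shifts $\Phi$ by $d(a^2\dot S)/dt$. We can use it to impose $\Psi-\Phi=\mu_T\Lambda$ at all times, by solving a regular linear second-order equation for $S$. The system (3.7) then holds with $\kappa=0$, and the last two steps apply.

For vectors with $\ell=1$, only $B_V=-(1+c)q_m/\mu$ is present, with $q_m\propto a^{-3}$.

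For $\ell=0$, linearizing (2.7) at fixed $f$ gives

$$
\delta\ln a=-\delta\ln C=\frac{\epsilon}{3(1+w)c}\,\frac{\delta\mathcal M}{\mathcal M},\qquad A=-\delta\ln(cC),\qquad \frac{\delta\rho_m}{\rho_m}=\frac1c\frac{\delta\mathcal M}{\mathcal M}.
$$

The metric perturbation is $O(\epsilon)$. This completes the proof of (4.5).

### C. Nonlinear anisotropies

Small anisotropies can be treated without linearizing. Regular Bianchi IX bounces were observed numerically in bigravity by Maeda and Volkov [16], who use constraints analogous to those below.

Take $ds^2=-dt^2+a^2\sum_ie^{2\zeta_i}\omega_i^2$, where $\sum_i\zeta_i=0$ and the $\omega_i$ are left-invariant orthonormal one-forms on the unit sphere. The Stückelberg ansatz is unchanged and the fluid is at rest. The eigenvalues of $X$ are $x_0=\dot f$ and $x_i=Ce^{-\zeta_i}$. With $\theta=\tanh f$, we have $a^{-2}=C^2(1-\theta^2)$ and

$$
\dot C=C(x_0\theta-H),\qquad \dot\theta=x_0(1-\theta^2),\qquad \dot\rho_m=-3(1+w)H\rho_m .
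$$

The spatial Einstein equations give $\dot H$ and $\ddot\zeta_i$. All these right-hand sides are affine in $x_0$. They are analytic in $(C,H,\theta,\rho_m,\zeta,\dot\zeta)$, including at $\theta=\pm1$ and $\rho_m=0$.

The Hamiltonian constraint and the conservation of the gravitational fluid read

$$
\begin{aligned}
\mathcal C_1&\equiv3H^2-\tfrac12\sum_i\dot\zeta_i^2+\tfrac12\,{}^3\!R-U(x_1,x_2,x_3)-\rho_m=0,\\
\mathcal C_2&\equiv\sum_i\frac{\partial U}{\partial x_i}\left(x_i\theta-H-\dot\zeta_i\right)=0 .
\end{aligned}
$$

The Bianchi identity gives $\dot{\mathcal C}_1=-3H\mathcal C_1-x_0\mathcal C_2$. Both constraints are therefore preserved if $x_0$ is chosen so that $\dot{\mathcal C}_2=0$.

For isotropic configurations, $\mathcal C_2=3J(C\theta-H)$, ${}^3\!R=6C^2(1-\theta^2)$ and $\partial\dot H/\partial x_0=J/2$. Along an isotropic solution this gives

$$
\det\frac{\partial(\mathcal C_1,\mathcal C_2)}{\partial(C,H)}=\frac{9JW}{C},\qquad \frac{\partial\dot{\mathcal C}_2}{\partial x_0}=-\frac{3JW}{2C}.
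\tag{4.8}
$$

Neither quantity vanishes on the compact closure of a healthy trajectory. Near that closure, the implicit function theorem determines $C$, $H$ and $x_0>0$. We obtain an analytic autonomous system for the six variables $(\theta,\rho_m,\zeta,\dot\zeta)$.

The future endpoint, $\theta=1$ and $\rho_m=\zeta=\dot\zeta=0$, is a fixed point. There the anisotropies obey $\ddot\zeta_i+3C_\infty\dot\zeta_i+\mu\zeta_i=0$ at linear order. In units of $C_\infty$, the eigenvalues are $-2$, $-3(1+w)$ and $n_\pm-2$, the last pair occurring twice. All have negative real part, so this point is an attractor. By time reversal, the past endpoint is a repeller.

Both basins are open and contain the isotropic bounce. Nearby solutions therefore exist for all $t$, with $x_0>0$ and with their scale factors bounded below. Along a geodesic, the sum of the squared momentum components in the basis $\omega_i$ is conserved, so the completeness argument of Section II still applies. We conclude:

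> *For $0\le w\le1$, all diagonal Bianchi IX data that satisfy the constraints and are sufficiently close to a healthy bounce generate causally geodesically complete solutions. These have no curvature or determinant singularity, and they join a contracting de Sitter phase to an expanding one.*

## V. Summary and discussion

We have shown that dRGT gravity with a de Sitter reference metric and an ordinary fluid has complete bounces that are linearly stable at all times. The healthy bounces are characterized by (4.1) for all values of the parameters. In the model of Langlois and Naruko they exist exactly for $\lambda>8$ and for $\lambda<-1$. In the first range, the Higuchi bound is sufficient for dust but not for radiation.

Along every healthy bounce, $\dot H-1/a^2=\epsilon C^2>0$. The null convergence condition is thus violated at all times, although the matter satisfies all the usual energy conditions. For $\lambda>8$ and $C_0\ge3/4$ in that model, this happens without any superluminal mode on the background.

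The results have several limitations. The estimate (4.5) is linear, and nonlinear stability has been proved only in the diagonal Bianchi IX class. The constants in (4.5) depend on the initial slice, because perturbations are blueshifted during contraction, as they are in global de Sitter space. The restriction $w\le1/3$ is necessary there, since the vortical velocity scales as $a^{3w-1}$, just as in general relativity. The analysis is also classical: the kinetic terms at the bounce become small as $\mathcal M\to\infty$, and we have not estimated the strong coupling scale.

Finally, this branch always accelerates [4,5], so it contains no standard radiation or matter era. The tension between the Higuchi bound and a realistic expansion history [3] remains.
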